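\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theoremIntro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\ZC}{\mathcal Z(\mathcal C)}
\newcommand{\Zn}[1]{\mathbb Z/#1\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\diag}{diag}

\title{Condensing centers of near-group categories by counting orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yu and Zhang proved that a condensation of the Drinfeld center of a near-group category of type $\Zn4\times\Zn4+16$ realizes a rank $10$ modular data from the list of Ng, Rowell and Wen. We give a short proof that needs no computer and solves none of the half-braiding equations. The main step is to count the orbits of the invertible objects on the simple objects of the center. The same count leads to their result relating type $\Zn8+8$ to $\C(\mathfrak g_2,4)$.
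\end{abstract}
\maketitle

\section{Introduction}

A modular category determines a pair of matrices $(S,T)$, its modular data. The classification of modular categories of small rank proceeds by listing the possible pairs and then looking for categories that realize them. Ng, Rowell and Wen \cite{NRW} conjectured that one entry of rank $10$ in their list comes from the center of a near-group category. Yu and Zhang confirmed this in the following form.

\begin{theoremIntro}[{\cite[Theorem 1]{YZ}}]\label{main}
Let $\C$ be a near-group category of type $\Zn4\times\Zn4+16$ with bicharacter $\langle(g_1,g_2),(h_1,h_2)\rangle=i^{g_1h_1-g_2h_2}$. Then $\ZC$ has a Tannakian subcategory $\Rep(\Zn2\times\Zn4)$, and the condensation by this subcategory has the modular data \eqref{rank10}.
\end{theoremIntro}

The proof in \cite{YZ} starts from Izumi's description of $\ZC$ \cite{Iz}, in which one family of simple objects is indexed by the solutions of a non-linear system. All $152$ solutions are found by computer, giving the modular data of the center, of rank $304$. The entries still missing after condensation are then recovered by a case analysis of congruence representations of $\operatorname{SL}(2,\mathbb Z)$.

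Alternatively, one can recognize the condensation as the center of a category of rank $4$, as is also done in \cite{YZ}, and then use the classification in \cite{EIP} and the tube algebra of the $2D2$ subfactor \cite{GI2}. Both of these rest on long calculations. Closed formulas for the modular data of near-group centers were conjectured in \cite{EG,GI1}. The recent results on them in \cite{GSY,GRW} concern groups of odd order.

Our proof uses only the part of Izumi's description that does not require solving his system. It has three steps. Burnside's lemma shows that the unknown family contributes exactly two simple objects to the condensation. The Gauss sum gives their twists, and two linear equations give their $S$-entries. Finally, the three objects that split have different stabilizers, so each splitting is settled by the relation $(st)^3=s^2$ in dimension one.

The tools have precedents. The orbit count is an analogue of Brauer's permutation lemma. Gauss sums are used to constrain twists in a center in \cite{Os}. The last step is an instance of the fixed point resolution of Fuchs, Schellekens and Schweigert \cite{FSS}, which we prove directly in the case needed. Our contribution is the observation that the orbit count meets an obvious lower bound, and that this makes the non-linear system unnecessary.

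The method also gives the second theorem of \cite{YZ}, conjectured in \cite{RSZ}.

\begin{theoremIntro}[{\cite[Theorem 2]{YZ}}]\label{second}
Let $\C$ be a near-group category of type $\Zn8+8$. Then $\ZC$ has a Tannakian subcategory $\Rep(\Zn2)$ whose condensation is braided equivalent to $\C(\Zn4,q)\boxtimes\D$. Here $\C(\Zn4,q)$ is pointed and modular, and $\D$ has the modular data of $\C(\mathfrak g_2,4)$ up to Galois conjugation.
\end{theoremIntro}

The Galois conjugation is also present in \cite[Section 3]{YZ}. It cannot be omitted, since the central charge of $\D$ depends on the bicharacter. Both theorems concern a given category $\C$. The existence of such categories is a separate result \cite[Proposition 3.1]{YZ}, \cite{EG}, which we neither use nor reprove.

Section \ref{prelim} states the general facts we need. Section \ref{realization} contains the orbit count (Lemma \ref{count}), then the proof of Theorem \ref{main}, and last the proof of Theorem \ref{second}. We write $\zeta_n=\exp(2\pi i/n)$.

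\section{Preliminaries}\label{prelim}

\subsection{Modular data}
The following can be found in \cite[Section 3.1]{BK} and \cite[Chapter 8]{EGNO}. Let $\mathcal B$ be a modular category with positive dimensions, and let $S_{X,Y}=\operatorname{Tr}(c_{Y,X^*}c_{X^*,Y})$ and $T=\diag(\theta_X)$. The twists $\theta_X$ are roots of unity. With $V$ running over the simple objects, put
\begin{equation}\label{gauss}
\Delta=\sqrt{\dim\mathcal B},\qquad s=S/\Delta,\qquad \xi=\frac1\Delta\sum_V\theta_V\dim(V)^2 .
\end{equation}
The number $\xi$ is the central charge. The matrix $s$ is symmetric and unitary, $s^2$ is the permutation matrix of duality, and
\begin{equation}\label{modrel}
sTs=\xi\,T^{-1}sT^{-1}.
\end{equation}
For a simple object $R\neq\one$ it follows that
\begin{equation}\label{linear}
\sum_V\theta_V^{\,e}\dim(V)S_{R,V}=|e|\,\Delta\,(\xi/\theta_R)^e\dim(R),\qquad e\in\{0,1,-1\}.
\end{equation}
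Indeed, the case $e=0$ is unitarity, $e=1$ is the $(R,\one)$ entry of \eqref{modrel}, and $e=-1$ is the complex conjugate of its $(R^*,\one)$ entry. The Verlinde formula is
\[
\dim\Hom(X\otimes Y,Z)=\sum_V\frac{s_{X,V}\,s_{Y,V}\,\overline{s_{Z,V}}}{s_{\one,V}}.
\]
Thus the maps $X\mapsto S_{X,V}/\dim(V)$ are the characters of the Grothendieck ring, and their values at $X$ are the eigenvalues of the fusion matrix of $X$.

\subsection{Near-group categories}
Let $G$ be an abelian group of order $n$. A near-group category $\C$ of type $G+n$ has simple objects $g\in G$ and $\rho$, with $g\rho=\rho g=\rho$ and $\rho^2=n\rho\oplus\bigoplus_g g$. As in \cite{YZ}, we mean the categories of \cite[Theorem 5.3]{Iz} and \cite[Corollary 5]{EG}. Their defining data include a non-degenerate symmetric bicharacter $\langle\cdot,\cdot\rangle$ on $G$, and this is the only part of the data we use. The dimension $d>0$ of $\rho$ satisfies $d^2=n(d+1)$. The center $\ZC$ is modular, with $\Delta=\dim\C=n(d+2)$ and $\xi=1$.

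\begin{theorem}[{Izumi \cite[Section 6]{Iz}; see also \cite[Section 4]{EG}}]\label{izumi}
The simple objects of $\ZC$ are
\[
\fa_g,\quad \fb_g\quad(g\in G),\qquad \fc_{k,l}=\fc_{l,k}\quad(k\neq l\in G),\qquad \fd_j\quad(1\le j\le n(n+3)/2),
\]
with underlying objects $g$, $g\oplus\rho$, $k\oplus l\oplus\rho$ and $\rho$. The first three kinds have twists $\langle g,g\rangle$, $\langle g,g\rangle$ and $\langle k,l\rangle$. Each simple object $V$ has a degree $\deg V\in G$ such that
\[
S_{\fa_g,V}=\overline{\langle g,\deg V\rangle}\dim(V)\qquad(g\in G),
\]
and $\deg\fa_g=\deg\fb_g=2g$, $\deg\fc_{k,l}=k+l$. Moreover,
\begin{gather*}
S_{\fb_0,\fb_0}=1,\qquad S_{\fb_0,\fc_{k,l}}=d+2,\qquad S_{\fb_0,\fd_j}=-d,\qquad S_{\fc_{k,l},\fd_j}=0,\\
S_{\fc_{k,-k},\fc_{l,-l}}=(d+2)\big(\langle k,l\rangle^2+\langle k,l\rangle^{-2}\big).
\end{gather*}
\end{theorem}

We assume nothing about the values of the degrees, the twists or the mutual $S$-entries of the $\fd_j$. These are the quantities that \cite{YZ} obtains from the non-linear system.

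The group $G$ acts on the simple objects by $V\mapsto\fa_g\otimes V$. The underlying objects show that it translates the subscripts of the first three kinds and permutes the $\fd_j$. Since $S_{\fa_h,-}$ is a character for each $h$, we have $\deg(\fa_g\otimes V)=\deg V+2g$.

\subsection{Condensation}
We recall the construction from \cite{Br,Mu1}, \cite[Section 4]{DGNO} and \cite[Theorem 4.5]{KO}. Let $H\subseteq G$ be a subgroup with $\langle h,h\rangle=1$ for all $h\in H$. The objects $\fa_h$ generate a Tannakian subcategory $\E\cong\Rep(\widehat H)$. The simple objects of its centralizer $\E'$ are those whose degree lies in the annihilator $H^\perp$ of $H$.

The condensation is the de-equivariantization of $\E'$ by $\E$. It is modular, with $\Delta=n(d+2)/|H|$ and $\xi=1$. It receives a dominant ribbon functor $\Phi$ from $\E'$, and
\[
\Hom(\Phi V,\Phi V')=\bigoplus_{h\in H}\Hom(V,\fa_h\otimes V').
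\]
Each character $\chi\in\widehat H$ acts on the condensation by a ribbon autoequivalence, which fixes every $\Phi V$ and multiplies the summand indexed by $h$ by $\chi(h)$. We use three consequences, for simple $V,V'\in\E'$.
\begin{enumerate}
\item[(C1)] The simple objects of the condensation are the simple summands of the $\Phi V$, with one $V$ taken from each $H$-orbit. Different orbits share no summand. If the orbit of $V$ is free, then $\Phi V$ is simple.
\item[(C2)] If $V$ has stabilizer $\{0,u\}$ of order two, then $\Phi V=V^+\oplus V^-$ with $V^\pm$ non-isomorphic simple objects of equal dimension. A character $\chi$ exchanges them if and only if $\chi(u)=-1$.
\item[(C3)] If $R$ is a simple summand of $\Phi V'$, then $\theta_R=\theta_{V'}$ and
$S_{\Phi V,R}/\dim(R)=S_{V,V'}/\dim(V')$, where $S$ is extended additively.
\end{enumerate}
For (C2), the semisimple algebra $\operatorname{End}(\Phi V)$ is spanned by $1$ and an involution $f$ in the summand indexed by $u$, so its minimal idempotents are $(1\pm f)/2$. For (C3), the twist of $V'$ and a loop labeled $V^*$ around $V'$ are scalar endomorphisms of $V'$, and $\Phi$ preserves them.

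\section{Realization of modular data}\label{realization}

The modular data in Theorem \ref{main}, labeled $10^{20,676}_{0,1435}$ in \cite{NRW}, is
\begin{equation}\label{rank10}
\begin{aligned}
S&=\begin{pmatrix}
1&m&m&m&m&m&m&d&d&d+1\\
m&3m&-m&-m&-m&-m&-m&0&0&m\\
m&-m&3m&-m&-m&-m&-m&0&0&m\\
m&-m&-m&zm&\bar zm&m&m&0&0&m\\
m&-m&-m&\bar zm&zm&m&m&0&0&m\\
m&-m&-m&m&m&\bar zm&zm&0&0&m\\
m&-m&-m&m&m&zm&\bar zm&0&0&m\\
d&0&0&0&0&0&0&\frac{1-\sqrt5}2d&\frac{1+\sqrt5}2d&-d\\
d&0&0&0&0&0&0&\frac{1+\sqrt5}2d&\frac{1-\sqrt5}2d&-d\\
d+1&m&m&m&m&m&m&-d&-d&1
\end{pmatrix},\\
T&=\diag(1,1,1,i,i,-i,-i,\zeta_5^2,\zeta_5^3,1),
\end{aligned}
\end{equation}
where $d=8+4\sqrt5$, $m=(d+2)/2=5+2\sqrt5$ and $z=-1+2i$.

\subsection{Orbits in the center}
In this subsection $G$ is arbitrary. For $\gamma\in G$, let $r_\gamma$ be the number of $g\in G$ with $2g=\gamma$.

\begin{lemma}\label{count}
Exactly $(n+4-r_\gamma)/2$ of the objects $\fd_j$ have degree $\gamma$. The group $G$ has exactly $(n+r_0)/2+1$ orbits on the set of all $\fd_j$.
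\end{lemma}

\begin{proof}
For $g\ne0$ the rows of $S$ indexed by $\fa_g$ and $\one$ are orthogonal, so $\sum_V\overline{\langle g,\deg V\rangle}\dim(V)^2=0$. By Fourier inversion, the sum of $\dim(V)^2$ over the simple objects of degree $\gamma$ does not depend on $\gamma$. It therefore equals $n(d+2)^2$. The objects of kinds $\fa$, $\fb$, $\fc$ contribute
\[
r_\gamma\big(1+(d+1)^2\big)+\frac{n-r_\gamma}2(d+2)^2=\frac n2(d+2)^2+\frac{r_\gamma}2d^2 .
\]
Since $n(d+2)^2=(n+4)d^2$, the remainder is $(n+4-r_\gamma)d^2/2$. This proves the first claim. It also shows that there are $n+2+r_0$ simple objects of degree $0$ in all.

The number of simple objects fixed by $g$ is the trace of the fusion matrix of $\fa_g$, which is the sum $\sum_V\overline{\langle g,\deg V\rangle}$ of its eigenvalues. Average over $g$. By Burnside's lemma, the number of $G$-orbits equals the number $n+2+r_0$ of simple objects of degree $0$. The $\fa_g$ form one orbit, and so do the $\fb_g$. The orbits of the $\fc_{k,l}$ correspond to the non-zero differences $k-l$ up to sign, so there are $(n+r_0)/2-1$ of them. Subtracting gives the second claim.
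\end{proof}

\subsection{Condensation of the center of $\Zn4\times\Zn4+16$}
Let $\C$ be as in Theorem \ref{main}, so that $d$ and $m$ have the values in \eqref{rank10}. Put
\[
H=\{(g_1,g_2): g_1\equiv g_2 \bmod 2\}\cong\Zn2\times\Zn4 .
\]
This is the set of all $h\in G$ with $\langle h,h\rangle=1$, so it gives the required Tannakian subcategory $\E$. We have $H^\perp=\{0,(2,2)\}=2H$, and $2g\in H^\perp$ if and only if $g\in H$. Let $\D$ be the condensation. It has $\Delta=4m=\sqrt5\,d$ and $\xi=1$. Put
\[
k_0=(1,1),\qquad k_1=(0,1),\qquad k_2=(1,0).
\]

\begin{lemma}\label{simples}
The category $\D$ has ten simple objects: the unit, $Y=\Phi\fb_0$ of dimension $d+1$, two summands $X_j^\pm$ of $\Phi\fc_{k_j,-k_j}$ of dimension $m$ for each $j=0,1,2$, and two objects $W_1,W_2$ of dimension $d$, each the image of an object of kind $\fd$.
\end{lemma}

\begin{proof}
By (C1) and (C2) it suffices to find the $H$-orbits in $\E'$ and their stabilizers. The objects $\fa_g$ and $\fb_g$ lie in $\E'$ exactly when $g\in H$, which gives two free orbits.

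If $\fc_{k,l}\in\E'$, then $k+l\in2H$, so after translating by $H$ we may assume $l=-k$. Then $k\notin2G$, because $k\ne l$. A further translation by $2G\subseteq H$ makes $k$ one of the $k_j$. The stabilizer of $\fc_{k_j,-k_j}$ is $\{0,2k_j\}$. These three stabilizers are different, hence so are the three orbits.

By Lemma \ref{count}, there are $32$ objects of kind $\fd$ with degree in $2G$, and $40$ with degree in each of the other three cosets of $2G$. These four sets are $G$-stable, and an orbit has at most $16$ elements. So they contain at least $2$, $3$, $3$ and $3$ orbits. But the same lemma says that there are exactly $11$ orbits in total. Hence the $32$ objects form two orbits, and $G$ acts freely on them. Sixteen of them have degree in $H^\perp$, and these form two free $H$-orbits.
\end{proof}

By (C3) and Theorem \ref{izumi}, $\theta_Y=1$, and $X_j^\pm$ has twist $\theta_j=\langle k_j,-k_j\rangle$, so that $(\theta_0,\theta_1,\theta_2)=(1,i,-i)$. In the same way, for $a=1,2$,
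\begin{equation}\label{known}
S_{Y,Y}=1,\qquad S_{Y,X_j^\pm}=m,\qquad S_{Y,W_a}=-d,\qquad S_{W_a,X_j^\pm}=0,
\end{equation}
and
\begin{equation}\label{sums}
S_{X_j^+,X_l^\pm}+S_{X_j^-,X_l^\pm}=2m\,\varepsilon_{jl},\qquad
(\varepsilon_{jl})=\big(\langle k_j,k_l\rangle^2\big)=\begin{pmatrix}1&-1&-1\\-1&-1&1\\-1&1&-1\end{pmatrix}.
\end{equation}
It remains to find the twists of $W_1,W_2$ and two diagonal blocks of $S$.

\begin{lemma}\label{Wblock}
Up to order, $W_1$ and $W_2$ have twists $\zeta_5^2$ and $\zeta_5^3$. Moreover, $S_{W_1,W_1}=S_{W_2,W_2}=\frac{1-\sqrt5}2d$ and $S_{W_1,W_2}=\frac{1+\sqrt5}2d$.
\end{lemma}

\begin{proof}
Since $\xi=1$, Equation \eqref{gauss} reads
\[
\sqrt5\,d=1+(d+1)^2+2m^2(1+i-i)+d^2(\theta_{W_1}+\theta_{W_2})=d^2\big(\tfrac74+\theta_{W_1}+\theta_{W_2}\big).
\]
Hence $\theta_{W_1}+\theta_{W_2}=-\frac{1+\sqrt5}2=\zeta_5^2+\zeta_5^3$. Two numbers of modulus one are determined up to order by their sum when it is non-zero. This gives the twists.

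Let $\{W,W'\}=\{W_1,W_2\}$, and write $\omega=\theta_W$, $S_{W,W}=yd$ and $S_{W,W'}=y'd$. By \eqref{known}, Equation \eqref{linear} with $R=W$ and $e=0,1$ becomes
\[
y+y'=1,\qquad \omega y+\bar\omega y'=1+\sqrt5\,\bar\omega .
\]
Since $(\omega+\bar\omega)\frac{1-\sqrt5}2=1$, the pair $y=\frac{1-\sqrt5}2$, $y'=y+\sqrt5$ is a solution. It is the only one, because $\omega\ne\bar\omega$.
\end{proof}

\begin{lemma}\label{Xblock}
For $j\ne l$, all four entries of $S$ between $X_j^\pm$ and $X_l^\pm$ equal $m\varepsilon_{jl}$. Moreover,
\[
S_{X_j^+,X_j^+}=S_{X_j^-,X_j^-}=m(\varepsilon_{jj}+2\theta_j),\qquad S_{X_j^+,X_j^-}=m(\varepsilon_{jj}-2\theta_j).
\]
\end{lemma}

\begin{proof}
Let $j\neq l$. As $2k_j$ and $2k_l$ are distinct elements of order two, some $\chi\in\widehat H$ has $\chi(2k_j)=-1$ and $\chi(2k_l)=1$. By (C2) it exchanges $X_j^+$ with $X_j^-$ and fixes both $X_l^\pm$. It preserves $S$, so the two terms on the left of \eqref{sums} are equal. This is the first claim.

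Thus the columns of $S$ indexed by $X_j^+$ and $X_j^-$ agree outside the rows $X_j^\pm$. Also $S_{X_j^+,X_j^+}=S_{X_j^-,X_j^-}$, by \eqref{sums} and the symmetry of $S$. So the vector $X_j^+-X_j^-$ is an eigenvector of $s$, with non-zero eigenvalue
\[
\lambda=\big(S_{X_j^+,X_j^+}-S_{X_j^+,X_j^-}\big)/(4m).
\]
It is also an eigenvector of $T$, and \eqref{modrel} gives $\lambda^2\theta_j=\lambda\theta_j^{-2}$. Hence $\lambda=\theta_j^{-3}=\theta_j$. The two entries therefore have difference $4m\theta_j$, and their sum is $2m\varepsilon_{jj}$ by \eqref{sums}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Order the simple objects of $\D$ as $\one,X_0^\pm,X_1^\pm,X_2^\pm,W_1,W_2,Y$. The dimensions and twists found above, Equation \eqref{known}, and Lemmas \ref{Wblock} and \ref{Xblock} give every entry of \eqref{rank10}.
\end{proof}

\subsection{Condensation of the center of $\Zn8+8$}
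Now let $G=\Zn8$, $d=4+2\sqrt6$ and $m=(d+2)/2$. The modular data of $\C(\mathfrak g_2,4)$ is known from the Kac--Peterson formula and is tabulated in \cite[Section 3.3]{YZ}. After reordering, it is
\begin{equation}\label{g2}
\begin{aligned}
S&=\begin{pmatrix}
1&d+1&2m&m&m&d&d&\frac d2&\frac d2\\
d+1&1&2m&m&m&-d&-d&-\frac d2&-\frac d2\\
2m&2m&0&-2m&-2m&0&0&0&0\\
m&m&-2m&m_-&m_+&0&0&\sqrt2m&-\sqrt2m\\
m&m&-2m&m_+&m_-&0&0&-\sqrt2m&\sqrt2m\\
d&-d&0&0&0&-d&d&d&d\\
d&-d&0&0&0&d&d&-d&-d\\
\frac d2&-\frac d2&0&\sqrt2m&-\sqrt2m&d&-d&d_+&d_-\\
\frac d2&-\frac d2&0&-\sqrt2m&\sqrt2m&d&-d&d_-&d_+
\end{pmatrix},\\
T&=\diag(1,1,\zeta_8^{-1},-1,-1,\zeta_{12}^7,\zeta_3,i,i),
\end{aligned}
\end{equation}
where $m_\pm=(1\pm\sqrt2)m$ and $d_\pm=(1\pm\sqrt3)d/2$.

\begin{proof}[Proof of Theorem \ref{second}]
Let $\kappa=\langle1,-1\rangle$, a primitive eighth root of unity, and condense by $H=\{0,4\}$. The objects $\Phi\fa_g$ have twists $q(g)=\kappa^{-g^2}$ and $S$-matrix $(\kappa^{2gh})$. They form a pointed modular subcategory $\C(\Zn4,q)$ of central charge $\kappa^{-1}$. By \cite[Theorem 4.2]{Mu2}, the condensation is the product of this subcategory and its centralizer $\D$. Hence $\D$ has $\Delta=4m=\sqrt6\,d$ and $\xi=\kappa$. By (C3), its simple objects are the summands of the $\Phi V$ with $\deg V=0$.

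\smallskip\noindent\emph{Simple objects.}
By Lemma \ref{count}, there are $20$ objects $\fd_j$ of even degree and $24$ of odd degree, and they form six orbits. Each of the two sets needs at least three orbits, so each has exactly three. Stabilizers lie in $H$, since $g$ shifts degrees by $2g$. So the orbits of even degree have sizes $8,8,4$, and they meet degree $0$ in $H$-orbits of sizes $2,2,1$. These give objects $W_1,W_2$ of dimension $d$ and $U^\pm$ of dimension $d/2$, whose twists we call $\omega_1,\omega_2,\omega_3$.

The other simple objects are $\one$, $Y=\Phi\fb_0$, $Z=\Phi\fc_{1,7}$ and the summands $X^\pm$ of $\Phi\fc_{2,6}$, with twists $1,1,\kappa,-1$. Use the order $\one,Y,Z,X^\pm,W_1,W_2,U^\pm$. Then (C3) gives the first three rows of $S$ as in \eqref{g2}, together with
\[
S_{W_a,X^\pm}=0,\qquad S_{X^+\oplus X^-,X^\pm}=2m,\qquad S_{X^+\oplus X^-,U^\pm}=S_{U^+\oplus U^-,X^\pm}=0 .
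\]
Since $\sqrt6\notin\mathbb Q(\zeta_8)$, we may conjugate $\D$ by a Galois automorphism that fixes $\sqrt6$ and assume $\kappa=\zeta_8^{-1}$.

\smallskip\noindent\emph{The split objects.}
The non-trivial character of $H$ commutes with $s$, and its $(-1)$-eigenspace has basis $X^+-X^-$, $U^+-U^-$. Let $\left(\begin{smallmatrix}\lambda&\mu\\\mu&\lambda'\end{smallmatrix}\right)$ be the matrix of $s$ in this basis. Then $s_{X^+,X^\pm}=\frac14\pm\frac\lambda2$, $s_{X^+,U^\pm}=\pm\frac\mu2$ and $|\lambda|^2+|\mu|^2=1$. The Verlinde formula gives
\[
\dim\Hom(Y\otimes X^+,X^+)=\tfrac12+|\lambda|^2,\qquad
\dim\Hom(X^+\otimes X^+,(X^+)^*)=\tfrac14+\tfrac32\lambda^2 .
\]
Both are non-negative integers. The first forces $|\lambda|^2=\frac12$, and then the second forces $\lambda^2=\frac12$.

On this plane $s^2$ is diagonal with entries $\pm1$, so $\lambda'=-\lambda$ and $\mu^2=\frac12$. Label $U^\pm$ so that $\mu=1/\sqrt2$. The upper left entry of \eqref{modrel} on the plane reads $\omega_3=1+2\kappa\lambda$. Since $|\omega_3|=1$, we get $\lambda=-1/\sqrt2$ and $\omega_3=i$. This gives the rows $X^\pm$ of \eqref{g2}, and $S_{U^\pm,U^\pm}-S_{U^+,U^-}=\sqrt3\,d$.

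\smallskip\noindent\emph{The remaining entries.}
Equation \eqref{gauss} now gives
\[
\omega_1+\omega_2=-\tfrac12\big(1+i+\sqrt6\,\kappa\big)=\zeta_{12}^7+\zeta_3,
\]
so we may take $\omega_1=\zeta_{12}^7$ and $\omega_2=\zeta_3$. For $R\in\{W_1,W_2,U^\pm\}$ write
\[
\big(S_{R,W_1},\,S_{R,W_2},\,\tfrac12S_{R,U^+\oplus U^-}\big)=\dim(R)\,(y_1,y_2,y_3).
\]
Then \eqref{linear} becomes
\[
\omega_1^ey_1+\omega_2^ey_2+\omega_3^ey_3=1+|e|\sqrt6\,(\kappa/\theta_R)^e,\qquad e\in\{0,1,-1\}.
\]
The $\omega_a$ are distinct, so this Vandermonde system has a unique solution. Substitution shows that it is $(-1,1,1)$ for $W_1$, $(1,1,-1)$ for $W_2$ and $(2,-2,1)$ for $U^\pm$. This gives the rest of \eqref{g2}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} B.~Bakalov and A.~Kirillov, Jr., \emph{Lectures on tensor categories and modular functors}, Amer. Math. Soc., 2001.

\bibitem{Br} A.~Brugui\`eres, Cat\'egories pr\'emodulaires, modularisations et invariants des vari\'et\'es de dimension 3, \emph{Math. Ann.} 316 (2000), 215--236.

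\bibitem{DGNO} V.~Drinfeld, S.~Gelaki, D.~Nikshych and V.~Ostrik, On braided fusion categories I, \emph{Selecta Math.} 16 (2010), 1--119.

\bibitem{EIP} C.~Edie-Michell, M.~Izumi and D.~Penneys, Classification of $\mathbb Z/2\mathbb Z$-quadratic unitary fusion categories, arXiv:2108.01564.

\bibitem{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik, \emph{Tensor categories}, Amer. Math. Soc., 2015.

\bibitem{EG} D.~E.~Evans and T.~Gannon, Near-group fusion categories and their doubles, \emph{Adv. Math.} 255 (2014), 586--640.

\bibitem{FSS} J.~Fuchs, A.~N.~Schellekens and C.~Schweigert, A matrix $S$ for all simple current extensions, \emph{Nuclear Phys. B} 473 (1996), 323--366.

\bibitem{GSY} T.~Gannon, A.~Schopieray and H.~Yadav, On Haagerup--Izumi fusion categories, arXiv:2609.25185.

\bibitem{GRW} S.~Garoufalidis, D.~Radchenko and C.~Wheeler, Real quadratic fields and finite quantum dilogarithms II: traces of quantum modular cocycles, arXiv:2611.12257.

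\bibitem{GI1} P.~Grossman and M.~Izumi, Infinite families of potential modular data related to quadratic categories, arXiv:1906.07397.

\bibitem{GI2} P.~Grossman and M.~Izumi, Drinfeld centers of fusion categories arising from generalized Haagerup subfactors, \emph{Quantum Topol.} 13 (2022), 593--668.

\bibitem{Iz} M.~Izumi, The structure of sectors associated with Longo--Rehren inclusions II. Examples, \emph{Rev. Math. Phys.} 13 (2001), 603--674.

\bibitem{KO} A.~Kirillov, Jr. and V.~Ostrik, On a $q$-analogue of the McKay correspondence and the ADE classification of $\widehat{\mathfrak{sl}}_2$ conformal field theories, \emph{Adv. Math.} 171 (2002), 183--227.

\bibitem{Mu1} M.~M\"uger, Galois theory for braided tensor categories and the modular closure, \emph{Adv. Math.} 150 (2000), 151--201.

\bibitem{Mu2} M.~M\"uger, On the structure of modular categories, \emph{Proc. London Math. Soc.} 87 (2003), 291--308.

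\bibitem{NRW} S.-H.~Ng, E.~C.~Rowell and X.-G.~Wen, Classification of modular data up to rank 12, arXiv:2308.09670.

\bibitem{Os} V.~Ostrik, Pivotal fusion categories of rank 3, \emph{Mosc. Math. J.} 15 (2015), 373--396.

\bibitem{RSZ} E.~C.~Rowell, H.~Solomon and Q.~Zhang, On near-group centers and super-modular categories, arXiv:2305.09108.

\bibitem{YZ} Z.~Yu and Q.~Zhang, Realizing modular data from centers of near-group categories, arXiv:2412.20763.

\end{thebibliography}

\end{document}
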